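\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\title{Exact and efficient Bayesian uncertainty quantification in ordinary differential equation models without identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Credible sets for the parameters of an ordinary differential equation (ODE) are usually justified by a Bernstein--von Mises theorem. That justification is asymptotic, is not uniform in the parameter, and requires identifiability and nonsingular Fisher information. We remove these restrictions. For every analytic ODE model with Gaussian errors, we construct a nonrandomized set whose posterior probability is exactly $1-\alpha$ for every data set and whose frequentist coverage is exactly $1-\alpha$ at every parameter value. The prior may be any density bounded away from zero and infinity. Outside a set of parameters of vanishing measure, the set is asymptotically the efficient Bernstein--von Mises ellipsoid. Under an explicit modification of the prior, the trajectories it contains are within the optimal distance $n^{-1/2}$ of the truth, uniformly over the parameter space. Exactness comes from a general theorem: in any model with positive densities, continuous likelihood ratios and finite mutual information, the given prior is an exact matching prior for highest posterior density sets, once the dominating measure is suitably chosen.
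\end{abstract}

\section{Introduction}

Ordinary differential equations describe mechanisms in pharmacology, epidemiology, ecology and cell biology. The state of the system solves
\begin{equation}\label{ode}
\frac{dx_\theta(t)}{dt}=F(t,x_\theta(t),\theta),\qquad x_\theta(0)=x_0(\theta),\qquad t\in[0,1],
\end{equation}
and a function $f_\theta(t)=H(t,x_\theta(t),\theta)$ of it is measured with error. A simple instance is the saturating growth equation $dx/dt=\theta_2(\theta_1-x)$ with $x(0)=0$. Its rate $\theta_2$ is not identifiable when $\theta_1=0$ and is weakly identified when $\theta_1$ is small. In larger systems poorly determined parameters are the rule \citep{gut}, and Bayesian and frequentist conclusions can then disagree \citep{raue}.

Large sample theory is well developed for identifiable models. \citet{xue} treated least squares based on a numerical solver, and \citet{qi} treated generalized profiling. \citet{bg15} analyzed a Bayesian two-step method. \citet{bg17} obtained efficient Bernstein--von Mises theorems for two methods based on Runge--Kutta solutions, so that credible sets have approximately the nominal coverage. These results concern a fixed, identifiable parameter value with a nonsingular information matrix. Such assumptions remain in use \citep[for example][]{ay}.

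Less is known without them. \citet{wat} describes the posterior at a fixed parameter of a singular analytic model. \citet{cct} calibrate confidence sets for identified sets by posterior quantiles, assuming a local quadratic expansion in a reduced parameter. \citet{am} give conservative frequentist tests under curvature bounds.

The question behind these results is whether one informative set can be both a credible set and a confidence set of the same level:
\begin{equation}\label{exact}
\Pi(\cC(y)\mid y)=1-\alpha\ \text{ for every } y,\qquad P_\theta(\theta\in\cC(Y))=1-\alpha\ \text{ for every }\theta .
\end{equation}
This question goes back to \citet{lin} and \citet{wp}. Exact solutions are known for group models with invariant priors \citep{smg}. For a general prior in a regular model, \citet{sev} and \citet{swe} constructed sets that satisfy \eqref{exact} to higher asymptotic order; their work is the closest in aim to ours. \citet{mn1} and \citet{drs} use fixed point theorems to find a prior whose credible sets have at least nominal coverage. The prior is then dictated by the problem, and these existence theorems do not bound the size of the sets. If inequalities suffice, a credible set can simply be enlarged \citep{mn2}. Sets with prescribed conditional measures in two directions also exist for abstract reasons \citep{rs}, but they need not shrink as data accumulate.

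In this paper we solve \eqref{exact} exactly, for a given prior, by sets that are also small. They have the form
\[
\{\theta:\ \text{likelihood ratio statistic}\le u(\theta)+v(Y)\},
\]
with a data-dependent cap on the threshold. A threshold depending on $\theta$ alone gives Neyman's confidence set, and one depending on $Y$ alone gives a credible set. Theorem~\ref{t1} shows that a sum of the two can do both, in a general statistical model. Theorem~\ref{t2} shows that the resulting set merges with the classical one when a Bernstein--von Mises theorem holds. Theorem~\ref{t3} establishes exactness, a uniformly optimal radius and efficiency for all analytic ODE models, with no identifiability or rank condition.

Several ingredients have precedents. The variational problem defining $u$ and $v$ is dual to optimal transport with a capacity constraint \citep{km,kms}. The use of ascending chains of ideals to control functions along trajectories is taken from \citet{ny}. Our modified prior is a continuous relative of the packing priors of \citet{ggr}. The proofs also use exchangeable pairs in the manner of Stein, Chernoff's tilting, and the path comparison technique from Markov chain theory.

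Section 2 fixes notation, and Section 3 describes the model and the priors. Section 4 states the results, and Section 5 works out an example. The theorems are proved in Section 6 and the lemmas in Section 7. Section 8 lists the results quoted from the literature.

\section{Notations and preliminaries}

Fix $\alpha\in(0,1)$, and put $\gamma=1-\alpha$ and $\beta=\min(\alpha,\gamma)$. We write $a_+=\max(a,0)$, and $a^{[T]}$ for $a$ clipped to $[-T,T]$. The Euclidean norm is $\|\cdot\|$, and $\omega_j$ is the volume of the unit ball of $\R^j$. A dot denotes differentiation in $\theta$. The positive constants $c$ and $C$ may change from line to line. They do not depend on $n$, the parameter value or the data.

Our first two theorems concern a general model. The parameter $z\in M$ and the observation $y\in\mathcal Y$ range over standard Borel spaces. The densities $p_z(y)$, taken with respect to a $\sigma$-finite measure $dy$, are jointly measurable and strictly positive. Given a prior $\Pi$, the symbols $P$ and $\E$ refer to the joint law of $(z,Y)$, while $P_z$ and $\E_z$ refer to the law of $Y$ given $z$. We fix a measurable function $b$ and set
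\[
\Lambda(z,y)=b(y)-2\log p_z(y).
\]
The choice $b=2\sup_z\log p_z$ gives the likelihood ratio statistic.

A measurable set $\cC\subseteq M\times\mathcal Y$ has sections $\cC(y)=\{z:(z,y)\in\cC\}$. It is called \emph{exact} if it satisfies \eqref{exact}. A function $w(z,y)=u(z)+v(y)$ with $u$ and $v$ finite and measurable is called \emph{additive}. Let $\cW$ be the linear space of $P$-integrable additive functions.

A measurable set $\cS\subseteq M\times\mathcal Y$ is called \emph{admissible} if
\begin{align}
&P_z\{z\notin\cS(Y)\}\le\beta/4,\qquad \Pi(\cS(y)^c\mid y)\le\beta/4 &&\text{for all } z,y,\label{ad1}\\
&\E\big[(|w|-3T)_+\ind_{\cS^c}\big]\le(\beta/4)\,\E(|w|-T)_+ &&\text{for all } w\in\cW,\ T\ge0.\label{ad2}
\end{align}
The whole space is admissible. Smaller admissible sets will be used to cap the size of $\cC$.

Now consider a sequence of models, priors $\Pi_n$ and functions $\Lambda_n$ on a fixed $M$, and an integer $\rho\ge1$. A point $z_0$ is \emph{regular} if there are statistics $Z_n$ and one-to-one Borel maps $h_n$ from a Borel set containing $z_0$ into $\R^\rho$, with $h_n(z_0)=0$, such that under $P_{z_0}$:
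\begin{itemize}
\item[(R1)] $Z_n$ converges in law to $N(0,I_\rho)$;
\item[(R2)] $\Lambda_n(z,Y)=\|h_n(z)-Z_n\|^2+o_P(1)$ uniformly on $\{\|h_n\|\le L\}$, for each $L$;
\item[(R3)] the total variation distance between $N(Z_n,I_\rho)$ and the image of the posterior under $h_n$ is $o_P(1)$.
\end{itemize}
Thus the conclusions of the Wilks and Bernstein--von Mises theorems hold at a regular point. We write $q$ for the $\gamma$-quantile of $\chi^2_\rho$ and put $L_n(s)=\{z:\Lambda_n(z,Y)\le s\}$.

\section{Model assumptions and prior specifications}

The data are
\begin{equation}\label{model}
Y_i=f_\theta(t_i)+\sigma_\theta\varepsilon_i,\qquad i=1,\dots,n,\qquad\theta\in\Theta=[0,1]^p,
\end{equation}
with independent standard normal $\varepsilon_i$. The state in \eqref{ode} may have any dimension, and the response is scalar. The noise level $\sigma_\theta$ may be known, or may depend on a coordinate of $\theta$ reserved for it. We assume the following.

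\begin{itemize}
\item[(A1)] The solutions of \eqref{ode} exist on $[0,1]$ for all $\theta\in\Theta$. The functions $F$ and $H$ are real analytic on an open set containing all the points $(t,x_\theta(t),\theta)$. The functions $x_0$ and $\sigma>0$ are real analytic near $\Theta$. The map $\theta\mapsto(f_\theta,\sigma_\theta)$ is not constant.
\item[(A2)] The empirical distribution of $t_1,\dots,t_n$ converges weakly to a law $Q$ with support $[0,1]$.
\end{itemize}

An independent sample from $Q$ satisfies (A2) almost surely, and our statements then hold conditionally on the design.

Let $k\ge\max(p,2)$ be the integer provided by Lemma~\ref{l1} below. Put $K=k+1$ and
\[
G(\theta)=\big(\sigma_\theta,f_\theta(0),f'_\theta(0),\dots,f_\theta^{(k-1)}(0)\big)\in\R^K,\qquad M=G(\Theta).
\]
The map $G$ is obtained by differentiating \eqref{ode}, without solving it. By Lemma~\ref{l1}, for large $n$ two parameters give the same law of the data if and only if they give the same value of $G$. We therefore index the model by $z=G(\theta)\in M$. Priors are pushed forward to $M$, and subsets of $M$ are identified with their preimages in $\Theta$.

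Let $\rho\ge1$ be the maximal rank of $\dot G$, and let $\vol$ be $\rho$-dimensional Hausdorff measure on $M$. The set $M$ may have edges, cusps and self-intersections.

\subsection{The fixed prior}

The fixed prior $\Pi$ has any Lebesgue density on $\Theta$ that is bounded away from zero and infinity.

\subsection{The tube prior}

Draw $\zeta$ uniformly from the tube $M_n=\{\zeta\in\R^K:\mathrm{dist}(\zeta,M)<n^{-1/2}\}$. Then draw $\theta$ from $\Pi$ conditioned on $\|G(\theta)-\zeta\|<n^{-1/2}$. We call the law of $\theta$ the tube prior. It does not depend on the responses, and it has the same conditional law given $G(\theta)$ as $\Pi$.

\subsection{The cap}

Let $\Pi_n$ be either prior. Let $\hat z=\hat z(y)$ be a measurable maximum likelihood estimator, and take $\Lambda_n(z,y)=2\log\{p_{\hat z}(y)/p_z(y)\}$. With $e_i=(y_i-f_z(t_i))/\sigma_z$, define the residual statistic
\[
W_z(y)=n^{-1/2}\sup_{0\le t\le1}\Big|\sum_{i:\,t_i\ge t}e_i\Big|+n^{-1/2}\Big|\sum_i(e_i^2-1)\Big|.
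\]
Put $D(z,z')=\sqrt n\|z-z'\|$ and $B(z)=\{z'\in M:D(z,z')<2\}$. The unevenness of the prior near $z$ is measured by
\[
\kappa_n(z)=\log\frac{e^2V_n(z)}{\Pi_n(B(z))}\ge0,\qquad\text{where } V_n(z)=\int e^{-D(z,z')}\,\Pi_n(dz').
\]
For a constant $R$ with $R^2>q+1$, set
\begin{equation}\label{cap}
\cS_n=\{(z,y):\Lambda_n(z,y)\le R^2a_n(y)^2\},\qquad a_n(y)=1+W_{\hat z}(y)+\kappa_n(\hat z)^{1/2}.
\end{equation}

\section{Main results}

The first two theorems hold in the general setting of Section 2.

\begin{theorem}\label{t1}
Suppose that $\E|\Lambda|<\infty$, and that $p_z(Y)/p_{z'}(Y)$ has a continuous distribution for $\Pi\otimes\Pi$-almost every $(z,z')$. Let $\cS$ be admissible. Then there are an additive function $w=u+v$ and an exact set $\cC$ such that
\begin{equation}\label{form}
\cS\cap\{\Lambda<w\}\subseteq\cC\subseteq\cS\cap\{\Lambda\le w\}.
\end{equation}
Moreover $P(\Lambda=w)=0$ and $\E|w|\le C_\alpha\E|\Lambda|$, where $C_\alpha$ depends only on $\alpha$. Up to $P$-null sets, $\cC$ is the unique minimizer of $\E[\Lambda\ind_{\cC}]$ among exact subsets of $\cS$.
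\end{theorem}

\begin{corollary}\label{c1}
Suppose that the likelihood ratios are continuous as in Theorem~\ref{t1}, and that $z$ and $Y$ have finite mutual information. Then there is a $\sigma$-finite measure, equivalent to $\Pi$ and not depending on the data, with respect to which the highest posterior density sets of level $1-\alpha$, with ties suitably broken, have coverage exactly $1-\alpha$ at every parameter value.
\end{corollary}

\begin{theorem}\label{t2}
Consider a sequence of models satisfying the assumptions of Theorem~\ref{t1}, with exact sets $\cC_n$ given by that theorem. Suppose that the variables $\Lambda_n$ are uniformly integrable under the joint laws, and that $\{\Lambda_n\le q\}\subseteq\cS_n$. Suppose also that $\Pi_n$ converges in total variation to a law under which almost every point is regular. Then
\[
\E\,\Pi_n\big(\cC_n(Y)\,\triangle\,L_n(q)\bigm|Y\big)\to0 .
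\]
\end{theorem}

Our principal result concerns the ODE model.

\begin{theorem}\label{t3}
Assume (A1) and (A2). Let $\Pi_n$ be the fixed prior or the tube prior, and let $R$ be a sufficiently large constant. There is $n_0$ such that for $n\ge n_0$ Theorem~\ref{t1} applies with the cap \eqref{cap}. The resulting sets $\cC_n$ have the following properties.
\begin{itemize}
\item[(i)] \emph{Exactness.} For every $y\in\R^n$ and every $\theta_0\in\Theta$,
\[
\Pi_n(\cC_n(y)\mid y)=1-\alpha=P_{\theta_0}(\theta_0\in\cC_n(Y)).
\]
\item[(ii)] \emph{Uniform radius.} With $\ell_n=1$ for the tube prior and $\ell_n=\log n$ for the fixed prior,
\[
\sup_{\theta_0\in\Theta}\E_{\theta_0}\sup_{\theta\in\cC_n(Y)}\big(\|f_\theta-f_{\theta_0}\|_\infty+|\sigma_\theta-\sigma_{\theta_0}|\big)^2\le\frac{C\ell_n}{n}.
\]
\item[(iii)] \emph{Bernstein--von Mises theorem.} For Lebesgue almost every $\theta_0$, the point $G(\theta_0)$ is regular. Here $h_n/\sqrt n$ is a chart of $M$ in which the Fisher information at $G(\theta_0)$ is the identity, and $Z_n$ is the normalized score.
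\item[(iv)] \emph{Efficiency.} If $\theta_0$ is uniform on $\Theta$ and $Y\sim P_{\theta_0}$, then
\[
\frac{\vol\big(\cC_n(Y)\,\triangle\,L_n(q)\big)}{\vol\big(L_n(q)\big)}\to0\quad\text{in probability}.
\]
If $\rho\ge2$, then also $L_n(q-\eta)\subseteq\cC_n(Y)\subseteq L_n(q+\eta)$ with probability tending to one, for every $\eta>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The order $n^{-1/2}$ of the radius cannot be improved at any $\theta_0$. By Lemma~\ref{l1} and Pinsker's inequality, any confidence set of level $\gamma$ contains each given point at distance $cn^{-1/2}$ from $G(\theta_0)$ with $P_{\theta_0}$-probability at least $\gamma/2$. Part (iv) is sharp including the constant. Indeed, by (R2) and (R3), every set of posterior probability $\gamma$ has volume at least $(1-o_P(1))\vol(L_n(q))$.
\end{remark}

\begin{remark}
When $\cS$ is the whole space, $u+v$ is the $\gamma$-quantile regression of $\Lambda$ on the two factors $z$ and $Y$. Finding it is a convex problem.
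\end{remark}

\begin{remark}
Corollary~\ref{c1} also applies when $f_\theta$ is replaced by a Runge--Kutta solution with uniform error $O(r_n^{-4})$, provided two independent prior draws almost surely give different laws. The set is then exactly credible for the approximate posterior. By Pinsker's inequality its true coverage is $1-\alpha+O(\sqrt n\,r_n^{-4})$, uniformly on $\Theta$. So the condition $r_n\gg n^{1/8}$ of \citet{bg17} suffices without identifiability.
\end{remark}

\begin{remark}
Exactness concerns the full parameter of a correctly specified model, at one level $\alpha$. Projections of $\cC_n$ give conservative intervals for single coordinates. Parts (i) and (ii) hold at every $\theta_0$, whereas (iv) is convergence in measure with respect to $\theta_0$. We do not claim it pointwise.
\end{remark}

\section{An example}

Take the growth equation of Section 1, so that $f_\theta(t)=\theta_1(1-e^{-\theta_2t})$ on $\Theta=[0,1]^2$, and let $\sigma=1$. Then
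\[
G(\theta)=(1,0,\theta_1\theta_2,-\theta_1\theta_2^2,\dots).
\]
Even here, ordinary credible intervals are not uniformly valid, and the factor $\ell_n$ cannot be replaced by a constant for the fixed prior.

\begin{proposition}\label{p1}
Let $s_n=(\log\log n)^{1/4}$, and let the true parameter be $\theta^{(n)}=(s_n/\sqrt n,\,1/2)$. For every fixed prior, $\Pi(\theta_2\ge1/4\mid Y)\to0$ in probability. Hence the coverage of the equal-tailed credible interval for $\theta_2$ tends to zero. Moreover, with probability tending to one, every credible set of level $\gamma$ contains a point with $\|f_\theta-f_{\theta^{(n)}}\|_\infty\ge cs_n/\sqrt n$.
\end{proposition}

The data do determine $\theta_2$ along this sequence. Under the tube prior, Theorem~\ref{t3}(ii) and Lemma~\ref{l1} locate both $\theta_1\theta_2$ and $\theta_1\theta_2^2$ to within $O_P(n^{-1/2})$. All points of $\cC_n(Y)$ therefore satisfy $\theta_2=1/2+O_P(1/s_n)$.

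\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Step 1: a randomized solution.} Taking $T=0$ in \eqref{ad2} and rearranging gives
\begin{equation}\label{poin}
\E[|w|\ind_{\cS^c}]\le(\beta/2)\,\E[|w|\ind_{\cS}],\qquad w\in\cW .
\end{equation}
So $w\ind_{\cS}\mapsto\gamma\E[w\ind_{\cS^c}]$ is a well defined linear functional of norm at most $\beta/2$ on a subspace of $L^1(\cS,P)$. By the Hahn--Banach theorem it is represented by a function $\psi$ with $|\psi|\le\beta/2$. The function $\phi_*=(\gamma+\psi)\ind_{\cS}$ lies in $[\beta/2,1-\beta/2]$ on $\cS$, and
\begin{equation}\label{star}
\E[\phi_*w]=\gamma\E w,\qquad w\in\cW .
\end{equation}

\emph{Step 2: a convex problem.} Define on $\cW$ the convex functional
\[
J(w)=\E\big[\ind_{\cS}\{(w-\Lambda)_+-\phi_*(w-\Lambda)\}\big].
\]
On $\cS$ its integrand lies between $(\beta/2)|w-\Lambda|$ and $|w-\Lambda|$. Together with \eqref{poin}, this shows that $J(w)\le J(0)$ implies $\E|w|\le C_\alpha\E|\Lambda|$.

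Take a minimizing sequence with $J\le J(0)$. By Koml\'os' theorem (F1), the Ces\`aro means $w_j$ of a subsequence converge almost surely to an integrable function $w$. By convexity the $w_j$ are also minimizing. The law $P$ is equivalent to $\Pi\otimes dy$. By Fubini's theorem there is therefore a point $(z_1,y_1)$ such that $w_j$ has a finite limit at $(z_1,y_1)$, at $(z,y_1)$ for almost every $z$, and at $(z_1,y)$ for almost every $y$. Passing to the limit in
\[
w_j(z,y)=w_j(z,y_1)+w_j(z_1,y)-w_j(z_1,y_1)
\]
shows that $w$ has an additive version $u+v$. By Fatou's lemma it minimizes $J$.

\emph{Step 3: there are no ties.} Let $z$ and $z'$ be independent posterior draws given $Y$. If $\Lambda=w$ at both $(z,Y)$ and $(z',Y)$, then
\[
2\log\{p_{z'}(Y)/p_z(Y)\}=u(z)-u(z').
\]
The law of $(z,z',Y)$ is absolutely continuous with respect to $\Pi\otimes\Pi\otimes dy$, so this event has probability zero by the continuity assumption. Hence $\E[P(\Lambda=w\mid Y)^2]=0$, which gives $P(\Lambda=w)=0$.

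\emph{Step 4: the first order condition.} Put $\phi=\ind_{\cS}\ind\{\Lambda\le w\}$. By Step 3 and dominated convergence, the derivative of $J$ at $w$ in a direction $w'\in\cW$ exists and equals $\E[(\phi-\phi_*)w']$. It must vanish, so \eqref{star} gives
\begin{equation}\label{foc}
\E[(\phi-\gamma)w']=0,\qquad w'\in\cW .
\end{equation}
Taking for $w'$ bounded functions of $z$ alone and of $y$ alone, we obtain both identities in \eqref{exact} outside Borel null sets of $z$ and of $y$.

\emph{Step 5: removing the null sets.} The continuity assumption implies that neither $\Pi$ nor $dy$ has atoms. Embed both spaces in $[0,1]$ by Borel injections. For an exceptional $z$, redefine $u(z)$ as the least $s$ for which
\[
P_z\{z\in\cS(Y),\ \Lambda(z,Y)-v(Y)\le s\}\ge\gamma .
\]
This number is finite by \eqref{ad1}. Among the tied values of $y$, retain the smallest initial segment that makes the coverage equal to $\gamma$. These quantile operations are measurable in $z$. They change no posterior probability, because they affect a $\Pi$-null set.

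Next treat the exceptional $y$ in the same way, redefining $v(y)$. This changes no coverage probability. The resulting set $\cC$ is exact and satisfies \eqref{form}.

\emph{Step 6: uniqueness.} Let $\tilde\phi$ be the indicator of another exact subset of $\cS$. Then $\E[(\tilde\phi-\phi)(u^{[T]}+v^{[T]})]=0$ for every $T$. Since $|u^{[T]}+v^{[T]}|\le|w|$, dominated convergence gives $\E[(\tilde\phi-\phi)w]=0$. Therefore
\[
\E[(\tilde\phi-\phi)\Lambda]=\E[(\tilde\phi-\phi)(\Lambda-w)]=\E\big[|\tilde\phi-\phi|\,|\Lambda-w|\big].
\]
By Step 3 this is positive unless $\tilde\phi=\phi$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Take $\cS=M\times\mathcal Y$ and $b=2\log\int p_z\,\Pi(dz)$. Finite mutual information means that $\E|\Lambda|<\infty$. The posterior density with respect to $e^{-u/2}d\Pi$ is proportional to $p_z(y)e^{u(z)/2}$. The inequality $\Lambda\le u+v$ says that this quantity is at least $e^{(b(y)-v(y))/2}$.
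\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We drop the index $n$ where possible. Put
\[
d=w-q\in\cW,\qquad\phi=\ind_{\cS}\ind\{\Lambda-q\le d\},\qquad\phi_0=\ind\{\Lambda\le q\}.
\]
We must show that $\E|\phi-\phi_0|\to0$. Let $z'$ be a posterior draw, independent of $z$ given $Y$. A prime on a function means that it is evaluated at $(z',Y)$.

\emph{Step 1: consequences of regularity.} We claim that $\Lambda$ converges in law to $\chi^2_\rho$, that $\E(\phi_0'\mid Y)\to\gamma$ in probability, and that
\begin{equation}\label{sym}
\E[g_n(z,z')(\phi_0-\phi_0')]\to0
\end{equation}
for all uniformly bounded measurable functions $g_n$. By bounded convergence and the assumption on $\Pi_n$, it suffices to prove these statements conditionally on $z=z_0$, for a regular $z_0$. The first two are then immediate from (R1)--(R3).

For the third, let $\varphi$ be the $N(0,I_\rho)$ density and assume $|g_n|\le1$. Because $h_n$ is one-to-one, $g_n(z_0,z')$ is a function of $h_n(z')$ on the domain of $h_n$. By (R1)--(R3), the conditional expectation in \eqref{sym} is at most
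\[
o(1)+\int\Big|\E_{z_0}\Big[\big(\ind\{\|Z_n\|^2\le q\}-\ind\{\|h-Z_n\|^2\le q\}\big)\varphi(h-Z_n)\Big]\Big|\,dh
\]
in absolute value. For each $h$, the inner expectation tends to
\[
\int\big(\ind\{\|\xi\|^2\le q\}-\ind\{\|h-\xi\|^2\le q\}\big)\varphi(h-\xi)\varphi(\xi)\,d\xi .
\]
This integral vanishes, by the substitution $\xi\mapsto h-\xi$. The integrand in $h$ is dominated by the probability density $\E_{z_0}\varphi(h-Z_n)$, which converges pointwise to a probability density and hence in $L^1$. This proves \eqref{sym}.

\emph{Step 2: truncation.} The expectations $\E|d|$ are bounded, but we do not know that $d$ is uniformly integrable. Given any subsequence, pass to a further one along which
\[
m(T)=\lim_n\E(|d|-T)_+
\]
exists for every positive integer $T$. Then $m(T)$ decreases to a finite limit $m(\infty)\ge0$. Below we let first $n\to\infty$ and then $T\to\infty$ through multiples of six. We write $\bar o(1)$ for a term that vanishes in this iterated limit. Note that
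\begin{equation}\label{tail}
T\,P(|d|>T)\le2\{\E(|d|-T/2)_+-\E(|d|-T)_+\}=\bar o(1).
\end{equation}

\emph{Step 3: the classical set nearly satisfies the first order condition.} By Step 1, conditional independence and the exchangeability of $z$ and $z'$,
\[
\E[d^{[T]}(\phi_0-\gamma)]=\E[d^{[T]}(\phi_0-\phi_0')]+\bar o(1)
=\tfrac12\E\big[\big(d^{[T]}-(d')^{[T]}\big)(\phi_0-\phi_0')\big]+\bar o(1).
\]
By additivity, $d^{[T]}-(d')^{[T]}$ equals $(u(z)-u(z'))^{[2T]}$ unless $|d|>T$ or $|d'|>T$. The two always differ by at most $4T$. Hence \eqref{sym} and \eqref{tail} give
\begin{equation}\label{s3}
\E[d^{[T]}(\phi_0-\gamma)]=\bar o(1).
\end{equation}

\emph{Step 4: large values of $d$ contribute with a favorable sign.} On $\cS\cap\{|d|>|\Lambda-q|\}$ we have $\phi=\ind\{d>0\}$, so that
\[
(d-d^{[T]})(\phi-\gamma)\ge\beta(|d|-T)_+ .
\]
Elsewhere the left side is at least $-(|d|-T)_+$. Using \eqref{ad2} on $\cS^c$, we obtain
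\[
\E[(d-d^{[T]})(\phi-\gamma)]\ge\beta\,\E(|d|-T)_+-\frac\beta2\,\E(|d|-T/3)_+-2\,\E(|\Lambda-q|-T)_+ .
\]
By the uniform integrability of $\Lambda$, the right side is $\beta m(\infty)/2+\bar o(1)$. Since $\E[d(\phi-\gamma)]=0$ by \eqref{foc}, it follows that $\E[d^{[T]}(\phi-\gamma)]\le\bar o(1)$. Subtracting \eqref{s3} yields
\[
\E[d^{[T]}(\phi-\phi_0)]\le\bar o(1).
\]

\emph{Step 5: conclusion.} Both indicators vanish off $\cS$. If $\phi>\phi_0$ then $0<\Lambda-q\le d$, and if $\phi<\phi_0$ then $d<\Lambda-q\le0$. Thus
\[
d^{[T]}(\phi-\phi_0)\ge\min(|\Lambda-q|,1)\,|\phi-\phi_0|,
\]
and the expectation of the right side tends to zero. The limit law of $\Lambda$ has no atom at $q$, so $\E|\phi-\phi_0|\to0$ along the chosen subsequence. As the initial subsequence was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) For $z\ne z'$ and $n\ge n_0$, Lemma~\ref{l1} shows that $\log(p_z/p_{z'})$ is a nonconstant polynomial in $y$. It therefore has a continuous distribution. By Lemma~\ref{l4} the priors have no atoms on $M$. By Lemma~\ref{l2}, $\E\Lambda_n^2\le C$. By Lemma~\ref{l3}, $\cS_n$ is admissible. So Theorem~\ref{t1} applies.

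(ii) Let $z_0=G(\theta_0)$ and $z\in\cS_n(Y)$. Lemma~\ref{l2}(b), applied with base point $\hat z$, gives $D(z,\hat z)\le CRa_n(Y)$. Parts (b) and (c) of the same lemma give $D(\hat z,z_0)+W_{\hat z}\le CW_{z_0}$. Therefore
\begin{equation}\label{rad}
\sup_{z\in\cS_n(Y)}D(z,z_0)\le CR\{1+W_{z_0}+\kappa_n(\hat z)^{1/2}\}.
\end{equation}
The assertion follows from Lemma~\ref{l1}, Lemma~\ref{l2}(a) and Lemma~\ref{l4}(b).

(iii) This follows from Lemma~\ref{l5}, since the preimage of a $\vol$-null set is Lebesgue null by Lemma~\ref{l4}(a).

(iv) Lemmas~\ref{l2}, \ref{l4} and \ref{l5} verify the assumptions of Theorem~\ref{t2}. Hence the function
\[
z_0\mapsto\E_{z_0}\Pi_n(\cC_n(Y)\triangle L_n(q)\mid Y)
\]
tends to zero in $\vol$-measure. Given any subsequence, pass to a further one along which it tends to zero almost everywhere. Fix a point $z_0$ at which this convergence and Lemma~\ref{l5} both hold. By bounded convergence, it suffices to prove the two assertions under $P_{z_0}$.

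By \eqref{rad} and Lemma~\ref{l5}, $\cS_n(Y)$ lies in the chart with probability tending to one, and $\sup_{\cS_n(Y)}\|h_n\|=O_P(1)$. On bounded sets the $N(Z_n,I_\rho)$ density is bounded below in probability. So (R3) shows that the Lebesgue measure of $h_n(\cC_n(Y)\triangle L_n(q))$ tends to zero in probability. By (R2), the measure of $h_n(L_n(q))$ tends to $\omega_\rho q^{\rho/2}$. This proves the first assertion.

Now let $\rho\ge2$, and regard $u_n$ and $\Lambda_n$ as functions of $h=h_n(z)$. It is enough to prove the second assertion along some further subsequence of any given subsequence. By Fubini's theorem and the previous paragraph, we may therefore assume that for almost every $h$, the probability that $h$ belongs to exactly one of $\cC_n(Y)$ and $L_n(q)$ tends to zero. Call such an $h$ good.

Let $h\ne h'$ be good, with $\|h-h'\|<2\sqrt q$. The spheres of radius $\sqrt q$ about them meet transversally. So for $0<\eta<1$ the event
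\[
q-\eta<\Lambda_n(h,Y)<q<\Lambda_n(h',Y)<q+\eta
\]
has positive limiting probability. On this event both points lie in $\cS_n(Y)$. For large $n$ it contains a data set $y$ with $h\in\cC_n(y)$ and $h'\notin\cC_n(y)$. Then \eqref{form} gives $u_n(h')-u_n(h)<2\eta$. By symmetry, and by chaining through good points, $u_n(h)-u_n(h')\to0$ for all good $h$ and $h'$. After moving a constant from $u_n$ to $v_n$, we have $u_n(h)\to0$ for every good $h$.

Good points are dense. We can therefore choose finitely many of them such that, with limiting probability at least $1-\eta$, one has $\Lambda_n\in(q-\eta,q)$ and another has $\Lambda_n\in(q,q+\eta)$. Applying \eqref{form} to these points shows that $v_n(Y)\to q$ in probability.

Finally, let $z_n$ be any sequence with $h_n(z_n)$ bounded. By (R1), (R2) and Le Cam's lemmas, under $P_{z_n}$ we still have $v_n(Y)\to q$, while $\Lambda_n(z_n,Y)$ converges in law to $\chi^2_\rho$. The coverage at $z_n$ is exactly $\gamma$, and the cap exceeds $q+1$. This forces $u_n(z_n)\to0$. Hence $u_n+v_n(Y)\to q$ in $P_{z_0}$-probability, uniformly on $\cS_n(Y)$. The second assertion now follows from \eqref{form}.
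\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Write $D=D(G(\theta),G(\theta^{(n)}))$. By Lemma~\ref{l2}, there is $W=O_P(1)$ such that for all $\theta$,
\[
e^{-CD^2-CW^2}\le p_\theta/p_{\theta^{(n)}}\le e^{-cD^2+CW^2}.
\]
Since $D\ge|\sqrt n\,\theta_1\theta_2-s_n/2|$, the integral of this ratio over $\{\theta_2\ge1/4\}$ is $O_P(n^{-1/2})$. The set $\{\theta_1\theta_2\le n^{-1/2}\}$ has area at least $\frac12n^{-1/2}\log n$, and $D\le Cs_n$ on it. Therefore
\[
\Pi(\theta_2\ge1/4\mid Y)=O_P\big(e^{Cs_n^2}/\log n\big)=o_P(1).
\]
The quantity $\theta_1\theta_2^2-\theta_1\theta_2/4$ is linear in $G(\theta)$. It is nonpositive when $\theta_2<1/4$ and equals $s_n/(8\sqrt n)$ at $\theta^{(n)}$. So $D\ge cs_n$ on $\{\theta_2<1/4\}$, and Lemma~\ref{l1} gives the last claim.
\end{proof}

\section{Proofs of technical lemmas}

Throughout this section (A1) and (A2) are in force. The first lemma takes the place of identifiability. It shows that finitely many derivatives at zero determine the distance between any two trajectories up to a constant factor. Let $\|\cdot\|_n$ be the $L^2$ norm for the empirical distribution of the design.

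\begin{lemma}\label{l1}
For every sufficiently large $k$ there is $n_0$ such that, for all $n\ge n_0$ and $\theta,\theta'\in\Theta$, the function $\Delta=f_\theta-f_{\theta'}$ satisfies
\[
c\|\Delta\|_{C^k[0,1]}\le\big\|(\Delta(0),\dots,\Delta^{(k-1)}(0))\big\|\le C\min\big(\|\Delta\|_n,\|\Delta\|_{L^2(Q)}\big).
\]
\end{lemma}

\begin{proof}
On functions of $(t,x,\theta,x',\theta')$ consider the derivation
\[
\mathcal L=\partial_t+F(t,x,\theta)\cdot\nabla_x+F(t,x',\theta')\cdot\nabla_{x'} ,
\]
and put $\Delta_j=\mathcal L^j\{H(t,x,\theta)-H(t,x',\theta')\}$. Along a pair of trajectories, $\Delta_j$ equals $\Delta^{(j)}(t)$. The pairs of trajectories fill a compact set.

At each point of this set the ring of analytic germs is Noetherian, by (F2). So for some $l$ we have $\Delta_l=\sum_{j<l}c_j\Delta_j$ on a neighborhood of the point, with analytic $c_j$. Applying $\mathcal L$ repeatedly expresses every $\Delta_k$ with $k\ge l$ in the same way on the same neighborhood. By compactness, for all large $k$,
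\[
|\Delta^{(k)}(t)|\le C\sum_{j<k}|\Delta^{(j)}(t)|
\]
uniformly in $t$, $\theta$ and $\theta'$. Gronwall's inequality gives the first bound.

Now divide each nonzero $\Delta$ by the norm of $(\Delta(0),\dots,\Delta^{(k-1)}(0))$. The resulting family is bounded in $C^k$, so its closure in $C^{k-1}$ is compact. The closure does not contain zero, and $Q$ has full support. Hence the $L^2(Q)$ norm is bounded below on it. By (A2), $\|\cdot\|_n$ converges to that norm uniformly on this compact family. This gives the second bound.
\end{proof}

The next lemma gives likelihood bounds that are uniform over all pairs of parameters. From now on $n\ge n_0$.

\begin{lemma}\label{l2}
For distinct $z,z'\in M$, with $D=D(z,z')$, the following hold.
\begin{itemize}
\item[(a)] $\E_zW_z^4\le C$.
\item[(b)] $cD^2-CW_zD\le\log(p_z/p_{z'})\le CD^2+CW_zD$. In particular, $D(z,\hat z)\le CW_z$ and $0\le\Lambda_n(z,\cdot)\le CW_z^2$.
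\item[(c)] $W_{z'}\le C(W_z+D)$.
\item[(d)] $P_z(p_z\le e^{-s}p_{z'})\le e^{CD-cs}\int\min(p_z,p_{z'})\,dy$ for all $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $P_z$ the $e_i$ are independent standard normal variables. Part (a) follows from Doob's inequality, after ordering the design points, and the usual fourth moment bound for independent sums.

Put $\Delta=f_z-f_{z'}$ and $r=\sigma_z^2/\sigma_{z'}^2$. Direct calculation gives
\begin{equation}\label{llr}
\log\frac{p_z}{p_{z'}}=\frac n2(r-1-\log r)+\frac{n\|\Delta\|_n^2}{2\sigma_{z'}^2}+\frac{r-1}2\sum_i(e_i^2-1)+\frac{\sigma_z}{\sigma_{z'}^2}\sum_ie_i\Delta(t_i).
\end{equation}
The first two terms form the Kullback--Leibler divergence. By Lemma~\ref{l1} it lies between $cD^2$ and $CD^2$. Writing $\Delta(t_i)=\Delta(0)+\int_0^{t_i}\Delta'$, we get
\begin{equation}\label{parts}
\Big|\sum_ie_i\Delta(t_i)\Big|\le\sqrt n\,W_z\big(|\Delta(0)|+\|\Delta'\|_\infty\big)\le CW_zD .
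\end{equation}
Since $|r-1|\le CD/\sqrt n$, this proves (b).

The standardized residuals at $z'$ are $(\sigma_ze_i+\Delta(t_i))/\sigma_{z'}$. Substituting them in $W_{z'}$ and using \eqref{parts} gives
\[
W_{z'}\le C\{W_z+D+n^{-1/2}(W_zD+D^2)\}.
\]
As $D\le C\sqrt n$, this proves (c).

For (d), put $L=\log(p_z/p_{z'})$ and $\psi(\lambda)=\log\int p_z^\lambda p_{z'}^{1-\lambda}dy$ for $0\le\lambda\le1$. Let $\tilde p_\lambda=e^{-\psi(\lambda)}p_z^\lambda p_{z'}^{1-\lambda}$. Under $\tilde p_\lambda$ the $Y_i$ are independent and normal, with means between $f_z(t_i)$ and $f_{z'}(t_i)$ and standard deviations between $\sigma_z$ and $\sigma_{z'}$. The $i$th summand of $L$ is quadratic in $Y_i$. Its second derivative is $O(|\sigma_z-\sigma_{z'}|)$, and its first derivative at the mean is $O(|\Delta(t_i)|)$. Hence $\psi''(\lambda)$, which is the variance of $L$ under $\tilde p_\lambda$, is at most $CD^2$.

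Since $\psi(0)=\psi(1)=0$, we can fix $\lambda\in(0,1)$ with $\psi'(\lambda)=0$. The derivative $\psi'(1)$ is the Kullback--Leibler divergence, which is at least $cD^2$. So $1-\lambda\ge c$. Now
\[
p_z=e^{\psi(\lambda)+(1-\lambda)L}\tilde p_\lambda,\qquad p_{z'}=e^{\psi(\lambda)-\lambda L}\tilde p_\lambda .
\]
The first identity gives $P_z(L\le-s)\le e^{\psi(\lambda)-cs}$. Under $\tilde p_\lambda$ the variable $L$ has mean zero, so by Jensen's inequality
\[
\int\min(p_z,p_{z'})\,dy\ge e^{\psi(\lambda)}\int e^{-|L|}\tilde p_\lambda\,dy\ge e^{\psi(\lambda)-CD}.
\]
These two bounds prove (d).
\end{proof}

The third lemma shows that exactness is compatible with a small radius. The value of an additive function at an excluded pair $(z,y)$ is determined by its values at three pairs of much higher probability.

\begin{lemma}\label{l3}
If $R$ is sufficiently large, then $\cS_n$ is admissible for all $n\ge n_0$.
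\end{lemma}

\begin{proof}
The constants in this proof do not depend on $R$. Define
\[
\tau(z,z',y)=\ind_{\cS_n^c}(z,y)\,p_z(y)\,\frac{\ind\{z'\in B(\hat z)\}}{\Pi_n(B(\hat z))},
\]
so that $\int\tau\,\Pi_n(dz')=\ind_{\cS_n^c}p_z$.

Suppose that $\tau>0$, and write $a=a_n(y)$ and $D=D(z,z')$. Lemma~\ref{l2}(b) with base point $\hat z$ gives
\[
R^2a^2<CD(z,\hat z)^2+CaD(z,\hat z).
\]
For large $R$ this implies $D\ge cRa\ge cR$. By Lemma~\ref{l2}(c), $W_{z'}\le Ca$. So for large $R$, Lemma~\ref{l2}(b) with base point $z'$ gives
\[
p_z(y)\le e^{-cD^2}p_{z'}(y).
\]
Since $V_n(z')\le e^2V_n(\hat z)$ and $\kappa_n(\hat z)\le a^2$, we also have
\[
\frac1{\Pi_n(B(\hat z))}\le\frac{e^{CD^2/R^2}}{V_n(z')}.
\]

Put $A(z,z')=(\beta/12)\,e^{-2D}/V_n(z')$. For large $R$, the last two displays, the bound $D\ge cR$ and Lemma~\ref{l2}(d) yield
\begin{equation}\label{load}
\tau(z,z',y)\le A(z,z')\,p_{z'}(y),\qquad\int\tau\,dy\le A(z,z')\int\min(p_z,p_{z'})\,dy .
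\end{equation}
By the definition of $V_n$ and the inequality $V_n(z)\le e^DV_n(z')$,
\begin{equation}\label{schur}
\int A(z,z')\,\Pi_n(dz)\le\beta/12,\qquad\int A(z,z')\,\Pi_n(dz')\le\beta/12 .
\end{equation}

Integrating the first bound in \eqref{load} over $z$ and $z'$ gives $\Pi_n(\cS_n(y)^c\mid y)\le\beta/12$. By Lemma~\ref{l2}, $P_z\{z\notin\cS_n(Y)\}\le P_z(CW_z^2>R^2)\le\beta/4$ for large $R$. This proves \eqref{ad1}.

For \eqref{ad2}, let $w=u+v$ and $\bar w=(|w|-T)_+$. By additivity, for all $y$ and $y'$,
\begin{align*}
(|w(z,y)|-3T)_+&\le\bar w(z',y)+(|u(z)-u(z')|-2T)_+,\\
(|u(z)-u(z')|-2T)_+&\le\bar w(z,y')+\bar w(z',y').
\end{align*}
Integrate the first line against $\tau\,dy$ and use \eqref{load}. Then integrate the second line against $\min(p_z,p_{z'})(y')\,dy'$. This gives
\[
\int(|w(z,y)|-3T)_+\,\tau\,dy\le A(z,z')\big\{2\,\E_{z'}\bar w(z',Y)+\E_z\bar w(z,Y)\big\}.
\]
Integrating over $z$ and $z'$ and using \eqref{schur} proves \eqref{ad2}.
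\end{proof}

We next describe the two priors. The limiting Fisher information per observation is
\[
I(\theta)=\sigma_\theta^{-2}\Big(\int\dot f_\theta^T\dot f_\theta\,dQ+2\dot\sigma_\theta^T\dot\sigma_\theta\Big).
\]

\begin{lemma}\label{l4}
\begin{itemize}
\item[(a)] On $M$, the fixed prior is equivalent to $\vol$. The tube prior is absolutely continuous with respect to $\vol$ and converges in total variation to $\vol/\vol(M)$.
\item[(b)] $\sup_z\kappa_n(z)\le C\ell_n$.
\item[(c)] For $\vol$-almost every $z_0$ there are an interior point $\theta_0\in G^{-1}(z_0)$ of $\Theta$ and a $p\times\rho$ matrix $U$ with $U^TI(\theta_0)U=I_\rho$, such that $\Gamma(\eta)=G(\theta_0+U\eta)$ parametrizes a neighborhood of $z_0$ in $M$. Put $h_n=\sqrt n\,\Gamma^{-1}$. There are multiples $\nu_n$ of $\Pi_n$ whose images under $h_n$ converge, in total variation on bounded sets, to a positive multiple of Lebesgue measure. They satisfy
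\[
\nu_n\{D(\cdot,z_0)\le s\}\le C_{z_0}(1+s)^K\qquad\text{for all } s\ge0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Geometry.} Let $\Theta^\circ$ be the set of interior points at which $\dot G$ has rank $\rho$. By analyticity it is open and has full measure. By the constant rank theorem, $G$ is locally a projection onto a $\rho$-dimensional manifold on $\Theta^\circ$. Hence a Borel subset of $G(\Theta^\circ)$ is $\vol$-null exactly when its preimage is Lebesgue null. By (F3), $\vol(M\setminus G(\Theta^\circ))=0$. So $\Pi$ has a density $g$ with respect to $\vol$, positive almost everywhere.

By (F3) and Lebesgue's differentiation theorem, almost every $z_0$ has three properties. It equals $G(\theta_0)$ for some $\theta_0\in\Theta^\circ$, the set $M$ is a $\rho$-dimensional manifold near it, and it is a Lebesgue point of $g$ with $0<g(z_0)<\infty$. Fix such a point.

Letting $\theta'\to\theta_0$ in Lemma~\ref{l1} shows that $I(\theta_0)$ and $\dot G(\theta_0)$ have the same kernel. So $U$ exists and $\Gamma_0=\dot G(\theta_0)U$ is injective. Thus $\Gamma$ is a local parametrization of $M$. On a small neighborhood of $z_0$, the quantities $\|h_n\|$ and $D(\cdot,z_0)$ are comparable.

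\emph{The fixed prior.} Take $\nu_n=n^{\rho/2}\Pi$. Both claims in (c) follow from the Lebesgue point property. Since $G$ is Lipschitz, $\Pi(B(z))\ge cn^{-p/2}$ for every $z$. As $V_n\le1$, this gives (b).

\emph{The tube prior: parts (b) and (c).} Take
\[
\nu_n=n^{K/2}\int_{M_n}\Pi\big(\cdot\bigm|\|z-\zeta\|<n^{-1/2}\big)\,d\zeta .
\]
For every $z\in M$, the triangle inequality gives
\[
\nu_n(B(z))\ge\omega_K,\qquad\nu_n\{D(\cdot,z)\le s\}\le\omega_K(1+s)^K .
\]
This proves (b) and the growth bound in (c).

Write $\zeta=z_0+\xi/\sqrt n$, so that $n^{K/2}d\zeta=d\xi$, and let $O_\xi=\{h:\|\Gamma_0h-\xi\|<1\}$. Uniformly for bounded $h_n(z)$ we have $\sqrt n(z-z_0)=\Gamma_0h_n(z)+o(1)$. If the distance from $\xi$ to the range of $\Gamma_0$ exceeds one, then $\zeta\notin M_n$ for large $n$. If it is less than one, the result for the fixed prior shows that the conditional law of $h_n$ given $\zeta$ converges in total variation to the uniform law on $O_\xi$. The remaining $\xi$ form a null set.

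Only bounded $\xi$ contribute to a bounded set of $h$. By dominated convergence, the image of $\nu_n$ converges in total variation on bounded sets to $\int\mathrm{Unif}(O_\xi)\,d\xi$, the integral being over those $\xi$ with $O_\xi\ne\emptyset$. This measure is nonzero and locally finite. It is translation invariant because $O_{\xi+\Gamma_0h}=O_\xi+h$. This proves (c).

\emph{The tube prior: part (a).} The density of $n^{-\rho/2}\nu_n$ with respect to $\vol$, evaluated at $z_0$, is
\[
\int_{\|\xi\|<1}\frac{g(z_0)}{n^{\rho/2}\,\Pi\{\|\sqrt n(z-z_0)-\xi\|<1\}}\,d\xi .
\]
The denominator tends to $g(z_0)\,\omega_\rho(1-\|\xi_\perp\|^2)^{\rho/2}$, where $\xi_\perp$ is the component of $\xi$ normal to $M$ at $z_0$. By Fatou's lemma, integrating first over the tangential component, the lower limit of the density is at least $\omega_{K-\rho}$.

On the other hand, the total mass of $n^{-\rho/2}\nu_n$ is $n^{(K-\rho)/2}$ times the Lebesgue measure of $M_n$. By (F4) it tends to $\omega_{K-\rho}\vol(M)$. Scheff\'e's argument now shows that the densities converge to $\omega_{K-\rho}$ in $L^1(\vol)$.
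\end{proof}

The last lemma is the Bernstein--von Mises theorem for the identifiable part of the parameter.

\begin{lemma}\label{l5}
Every point $z_0$ as in Lemma~\ref{l4}(c) is regular, and $\kappa_n(\hat z)=O_P(1)$ under $P_{z_0}$.
\end{lemma}

\begin{proof}
Put
\[
Z_n=\frac{U^T}{\sqrt n\,\sigma_{\theta_0}}\sum_i\big\{\dot f_{\theta_0}(t_i)^T\varepsilon_i+\dot\sigma_{\theta_0}^T(\varepsilon_i^2-1)\big\}.
\]
Its covariance tends to $U^TI(\theta_0)U=I_\rho$, so Lyapunov's theorem gives (R1).

Uniformly for bounded $h$, the function $\sqrt n(f_{\theta_0+Uh/\sqrt n}-f_{\theta_0})$ converges to $\dot f_{\theta_0}Uh$ in $C^1[0,1]$. Insert this in \eqref{llr}, and bound the remainder by the first inequality in \eqref{parts}. Uniformly for bounded $h=h_n(z)$, we obtain
\begin{equation}\label{lan}
\log(p_z/p_{z_0})=h^TZ_n-\|h\|^2/2+o_P(1).
\end{equation}
By Lemma~\ref{l2}, $D(\hat z,z_0)=O_P(1)$. So the maximum of the left side over $M$ is $\|Z_n\|^2/2+o_P(1)$, and (R2) follows.

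Lemma~\ref{l2}(b) gives $p_z/p_{z_0}\le\exp\{CW_{z_0}^2-cD(z,z_0)^2\}$ on all of $M$. By the growth bound in Lemma~\ref{l4}(c), the integral of this ratio against $\nu_n$ over $\{D(\cdot,z_0)>L\}$ tends to zero in probability as $L\to\infty$, uniformly in $n$. On bounded sets of $h$, apply \eqref{lan} and the convergence of $\nu_n$ to a multiple of Lebesgue measure. Normalizing gives (R3).

Finally, $h_n(B(\hat z))$ contains a ball of fixed radius about $h_n(\hat z)=O_P(1)$, with probability tending to one. Hence $1/\nu_n(B(\hat z))=O_P(1)$. Also
\[
\int e^{-D(\hat z,\cdot)}d\nu_n\le e^{D(\hat z,z_0)}\int e^{-D(z_0,\cdot)}d\nu_n=O_P(1).
\]
Therefore $\kappa_n(\hat z)=O_P(1)$.
\end{proof}

\section{Appendix}

Besides textbook probability and analysis, the proofs rely on four known facts.

\begin{itemize}
\item[(F1)] A bounded sequence in $L^1$ of a probability space has a subsequence whose Ces\`aro means converge almost surely to an integrable function \citep{kom}.

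\item[(F2)] The ring of germs of real analytic functions at a point of a Euclidean space is Noetherian (R\"uckert's basis theorem).

\item[(F3)] Let $G$ be analytic near a compact cube $\Theta$, with maximal rank $\rho$ there. Then $M=G(\Theta)$ is a subanalytic set of dimension $\rho$. Outside a subset of smaller dimension, $M$ is locally a $\rho$-dimensional $C^2$ submanifold. The complement in $M$ of a dense subanalytic subset, such as $G(\Theta^\circ)$, has smaller dimension. Subanalytic sets of smaller dimension are $\vol$-null. See \citet{bm} and \citet{dm}.

\item[(F4)] A compact subanalytic set $M\subset\R^K$ of dimension $\rho<K$ has $\vol(M)<\infty$. Its $\delta$-neighborhood has Lebesgue measure $\{\omega_{K-\rho}\vol(M)+o(1)\}\delta^{K-\rho}$ as $\delta\to0$. Indeed, by the uniformization theorem \citep[Theorem 0.1]{bm}, $M$ is a Lipschitz image of a bounded subset of $\R^\rho$, so Theorem 3.2.39 of \citet{fed} applies.
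\end{itemize}

\end{document}
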